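\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Ek}{{\mathcal E}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential separation with one transcendental parameter]
{On the failure of exponential separation for systems with one transcendental parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider iterated function systems on the line, such as
$\{\frac23x,\ \frac23x+1,\ tx+\frac13\}$, in which every coefficient except
one contraction ratio $t$ is rational. For transcendental $t$ there are no
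exact overlaps. First we show that exponential separation nevertheless fails
for a set of transcendental $t$ of full packing dimension. Thus Hochman's
question, whether super-exponentially close cylinders force an exact overlap,
has a negative answer already in one-parameter families defined over $\Q$.
The known counterexamples use two parameters. Next we show that such an example
cannot have algebraic contraction ratios. Finally, for the group generated
by two parabolic matrices, we find transcendental parameters for which
non-trivial words of length at most $n$ come within $e^{-cn^2}$ of the
identity for all large $n$. The exponent $2$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi=\{f_i(x)=\rho_ix+\tau_i\}_{i\in\Lambda}$ be an iterated function
system (IFS) on the real line, where $\Lambda$ is finite, $\#\Lambda\ge2$, and
$0<|\rho_i|<1$. For a word $u=i_1\ldots i_n$ write
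$f_u=f_{i_1}\circ\cdots\circ f_{i_n}$ and $\rho_u=\rho_{i_1}\cdots\rho_{i_n}$.
The system has an {\em exact overlap} if $f_u=f_v$ for two distinct words.
How close it comes to having one is measured by
$$
\Delta_n:=\min\{|f_u(0)-f_v(0)|:\ u,v\in\Lambda^n,\ u\ne v,\ \rho_u=\rho_v\},
\qquad n\ge2 .
$$
We say that $\Phi$ is {\em exponentially separated} if, for some $C$, we have
$\Delta_n\ge e^{-Cn}$ for infinitely many $n$. This is the hypothesis of
Hochman's theorem on the dimension of self-similar measures \cite{hoch} and of
Shmerkin's theorem on their $L^q$ dimensions \cite{shm}.

If all the coefficients are algebraic, then a system without exact overlaps is
exponentially separated \cite{hoch}. Hochman \cite{hicm} asked whether this is
true in general. Counterexamples were found by Baker \cite{baker1} and by
B\'ar\'any and K\"aenm\"aki \cite{BK}; see also \cite{baker2,chen}.
These constructions move {\em two} parameters. The second degree of freedom
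makes it possible to create a new overlap while keeping the previous one, and
$\Delta_n$ can then be made to decay as fast as one wishes.

With one parameter this freedom is lost, since each overlap occurs at
isolated points. Yet the classical families, such as Bernoulli convolutions
and projections of the one-dimensional Sierpi\'nski gasket, have just one
parameter, and their coefficients lie in $\Q(t)$. Hochman \cite{hoch} proved
that in a non-degenerate analytic one-parameter family, exponential separation
fails only on a set of packing dimension zero. For the gasket he showed that it
fails only when there is an exact overlap. As far as we know, his question has
remained open for systems with coefficients in $\Q(t)$ and, more generally, in
a field of transcendence degree one. A positive answer would have made the
results of \cite{hoch,shm} available at every transcendental parameter of
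every such family without persistent exact overlaps. The formula for the
Hausdorff dimension has since been obtained by methods which avoid the
question: see \cite{varju} for Bernoulli convolutions, \cite{rap} for
algebraic ratios, and the recent preprints \cite{KK,openai} for the general case.

Our first result is that the answer is negative. We give a family of three maps,
with a single irrational coefficient, in which the parameters that violate
exponential separation without producing an exact overlap have packing
dimension one. The second parameter is replaced by exact overlaps of
arbitrarily {\em high order}, which we obtain from expansions in a rational base.

Next we turn to lower bounds. Gelfond's transcendence criterion shows that in
transcendence degree one a counterexample must have a transcendental ratio,
and that $\Delta_n$ can never decay faster than $e^{-Cn^2}$.

Our last topic is the analogous problem for groups of matrices, where
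separation conditions appear in the study of spectral gaps \cite{GJS} and
Furstenberg measures \cite{HS}. There we are able to attain the rate $e^{-cn^2}$.

\medskip

We should say at once what is {\em not} proved here. Our systems are not
homogeneous, and we do not decide whether the Bernoulli convolution system
$\{tx-1,\ tx+1\}$ is exponentially separated for every transcendental $t$.
The obstacle is described at the end of Section 3.

\section{Statement of results}

\subsection{The family $\Phi_t$.}
Fix an odd integer $b\ge3$ and a set $D\subset\{0,1,\ldots,b-1\}$ such that
\begin{equation}\label{eq-D}
D-D\supset\{e\in\Z:\ |e|\le (b-1)/2\}.
\end{equation}
Let $\lam=2/b$. For $t\in(0,1)$ let $\Phi_t$ be the IFS on the alphabet
$\Lambda=D\cup\{*\}$ given by
\begin{equation}\label{eq-ifs}
f_d(x)=\lam x+d\quad(d\in D),\qquad f_*(x)=tx+\frac1b\,.
\end{equation}
The two simplest cases are
\begin{equation}\label{eq-ex}
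\Big\{\frac{2x}3,\ \frac{2x}3+1,\ tx+\frac13\Big\}
\quad\mbox{and}\quad
\Big\{\frac{2x}7,\ \frac{2x}7+1,\ \frac{2x}7+3,\ tx+\frac17\Big\}.
\end{equation}

\medskip

\noindent{\bf Notation.} We write $\Delta_n(t)$ for the quantity $\Delta_n$ of the
system $\Phi_t$, and $\dim_P$ for the packing dimension. Let $\Ek$ be the set of
$t\in(0,1)$ for which $\Phi_t$ has no exact overlaps and is not exponentially
separated.

\begin{theorem}\label{th-main}
{\bf (i)} If $t$ is transcendental, then $\Phi_t$ has no exact overlaps.

{\bf (ii)} For every $\eps>0$ there exists $c>0$ such that, in every non-empty open
interval $I\subset(0,1)$, the set of transcendental $t$ satisfying
\begin{equation}\label{eq-main}
0<\Delta_n(t)\le n^{-cn}\quad\mbox{for all sufficiently large }n
\end{equation}
has packing dimension at least $1-\eps$. In particular, $\dim_P(\Ek\cap I)=1$.
\end{theorem}

An explicit $t\in\Ek$ is given in Section 3.

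\medskip

\noindent{\bf Remarks.} 1. For $t<1/7$ the contraction ratios of the second system
in (\ref{eq-ex}) add up to less than one. Thus the phenomenon also occurs for
Cantor sets of dimension less than one.

2. Hochman's theorem on one-parameter families \cite{hoch} assumes that no two
distinct {\em infinite} words code the same point for all values of the
parameter. Theorem~\ref{th-main} shows that it is not enough to exclude
persistent exact overlaps of {\em finite} words, even in a family defined over
$\Q$: the packing dimension of the exceptional set may then be one instead of zero.

3. We do not know the Hausdorff dimension of $\Ek$, or even whether $\Ek$ has
zero Lebesgue measure. The parameters that we construct are Liouville numbers.

\subsection{Overlaps of high order.}
Fix an integer $s$ with $2^s\ge2b$, and let
$$
R=s+1,\qquad \sigma=\frac b{2^s}\le\frac12\,.
$$
For $N\ge1$ define integers $V_0,\ldots,V_N$ and a polynomial $F_N$ by
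\begin{equation}\label{eq-F}
\prod_{k=0}^{N-1}(x-R^k)=\sum_{j=0}^NV_jx^j,\qquad
F_N(z)=\sum_{j=0}^NV_jz^{R^j}.
\end{equation}
We will see that $F_N$ has a zero of order exactly $N$ at $z=1$.
Theorem~\ref{th-main} rests on the following identity.

\begin{theorem}\label{th-order}
Let $N$ and $p$ be positive integers with $R^{N^2}\le\lam^{-p}$, and let
$\alpha\in\sigma^p\Z\cap(0,1)$. Then there are distinct words $u,v$ of the same
length, not exceeding $2pR^{N+1}$, such that for all $t\in(0,1)$ we have
$\rho_u=\rho_v$ and
\begin{equation}\label{eq-order}
f_u(0)-f_v(0)=\lam^{pR^{N+1}-1}\,t^{R^N}F_N(\alpha/t).
\end{equation}
In particular, $f_u-f_v$ vanishes to order exactly $N$ at $t=\alpha$.
\end{theorem}

For a fixed $N$, the admissible $\alpha$ form a grid whose spacing is exponentially
small in the length of the words. This will be essential.

\subsection{Lower bounds.}
The next proposition shows that Theorem~\ref{th-main} uses as little
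transcendence as possible. It is a routine consequence of Gelfond's criterion,
and it may well be known to specialists.

\begin{prop}\label{prop-low}
Let $\Phi$ be an IFS on the line without exact overlaps, whose coefficients
generate a field of transcendence degree at most one over $\Q$.

{\bf (i)} There exists $C$ such that $\Delta_n\ge e^{-Cn^2}$ for infinitely many $n$.

{\bf (ii)} If all the contraction ratios are algebraic, then $\Phi$ is
exponentially separated.
\end{prop}

\noindent{\bf Remark.} By part (i), the examples of \cite{baker1,BK} have
transcendence degree at least two as soon as the prescribed decay is fast
enough. We do not know where between $n^{-cn}$ and $e^{-Cn^2}$ the fastest
decay in transcendence degree one lies.

\subsection{Pairs of parabolic matrices.}
For matrix groups the corresponding gap can be closed. Let
$$
S=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
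T=\begin{pmatrix}1&0\\t&1\end{pmatrix}.
$$
It is classical that $S$ and $T$ generate a free group when $t$ is transcendental.
Denote by $\delta_n(t)$ the minimum of $\|X-I\|$ over all matrices $X\ne I$ which are
products of at most $n$ factors $S^{\pm1},T^{\pm1}$. Here $\|\cdot\|$ is the
largest modulus of an entry.

\begin{theorem}\label{th-par}
{\bf (i)} There exists $C$ such that for every transcendental real $t$ we have
$\delta_n(t)\ge e^{-Cn^2}$ for infinitely many $n$.

{\bf (ii)} There exist $c>0$ and uncountably many transcendental $t\in(0,1)$ such
that $\delta_n(t)\le e^{-cn^2}$ for all sufficiently large $n$.
\end{theorem}

\noindent{\bf Remark.} For pairs of rotations, Gamburd, Jakobson and Sarnak
\cite{GJS} observed that a topologically generic pair is not Diophantine,
and Kaloshin and Rodnianski \cite{KR} proved a lower bound $e^{-Cn^2}$ for
almost every pair. Very good approximations along a {\em subsequence} of lengths
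are easy to produce by a category argument. The point of part (ii) is that the
optimal rate holds at {\em every} large length.

\section{Exceptional parameters of $\Phi_t$}

In this section we prove Theorems \ref{th-main} and \ref{th-order}. We need three
lemmas. The first one gives Theorem~\ref{th-main}(i).

\begin{lemma}\label{lem-free}
For a word $w$ over $\Lambda$, the number $f_w(1/b)$ is a polynomial in $t$ with
rational coefficients, and this polynomial determines $w$.
\end{lemma}

{\em Proof.} For $u=d_0\ldots d_{m-1}\in D^m$, $m\ge0$, let
$$
\gamma(u):=f_u(1/b)=\sum_{i=0}^{m-1}d_i\lam^i+\frac{\lam^m}b>0 .
$$
Then
$$
b^{m+1}\gamma(u)=2^m+b^2\sum_{i=0}^{m-1}d_i2^ib^{m-1-i}
$$
is an integer prime to $b$. Hence $\gamma(u)$ determines $m$, through its
denominator, and then it determines the last sum. Since $b$ is odd and the digits
are distinct modulo $b$, reduction of this sum modulo $b$ gives $d_{m-1}$.
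Subtracting $d_{m-1}2^{m-1}$ and dividing by $b$, we recover $d_{m-2}$ in the same way,
and so on. Thus $\gamma(u)$ determines $u$.

Now write $w=u_0*u_1*\cdots*u_k$, where the $u_j$ are words over $D$, possibly empty.
Since $f_{u*}(x)=\gamma(u)+\lam^{|u|}tx$, we have
$$
f_w(1/b)=\sum_{j=0}^k\lam^{|u_0|+\cdots+|u_{j-1}|}\,\gamma(u_j)\,t^j .
$$
The degree is $k$, and the coefficients determine $u_0,u_1,\ldots,u_k$ in turn. \qed

\medskip

The second lemma says that the maps $f_d$ produce every small dyadic
displacement {\em exactly}. Its proof is the usual division algorithm in a
rational base (compare \cite{AFS}), with a symmetric set of digits.

\begin{lemma}\label{lem-digit}
Let $m\ge1$ and $y\in2^{-(m-1)}\Z$, with $|y|<1$. Then there exist $u,v\in D^m$
such that $f_u(0)-f_v(0)=\lam^{m-1}y$.
\end{lemma}

{\em Proof.} Starting with $y_0=y$, we construct numbers
$$
y_i\in2^{-(m-1-i)}\Z,\qquad |y_i|<2,\qquad 0\le i\le m-1 .
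$$
Given $y_i$ with $i\le m-2$, choose an integer $e_i$, $|e_i|\le(b-1)/2$, for which
the integer $2^{m-1-i}(y_i-e_i)$ is divisible by $b$. This is possible because $b$
is odd. Then $y_{i+1}:=\lam(y_i-e_i)$ lies in $2^{-(m-2-i)}\Z$, and
$$
|y_{i+1}|<\frac2b\Big(2+\frac{b-1}2\Big)=\frac{b+3}b\le2 .
$$
The last number $y_{m-1}$ is one of $-1,0,1$, and we set $e_{m-1}=y_{m-1}$.
Now $y=\sum_{i=0}^{m-1}e_i\lam^{-i}$, that is,
$\lam^{m-1}y=\sum_{i=0}^{m-1}e_{m-1-i}\lam^i$.
By (\ref{eq-D}) we can write $e_{m-1-i}=d_i-d_i'$ with $d_i,d_i'\in D$. Take
$u=d_0\ldots d_{m-1}$ and $v=d'_0\ldots d'_{m-1}$. \qed

\begin{lemma}\label{lem-F}
We have $\sum_j|V_j|\le R^{N^2}$. The polynomial $F_N$ has a zero of order exactly
$N$ at $z=1$, and
$$
|F_N(z)|\le R^{2N^2}(1-z)^N\quad\mbox{for}\ \ 0\le z\le1 .
$$
\end{lemma}

{\em Proof.} By (\ref{eq-F}),
$$
\sum_{j=0}^N|V_j|=\prod_{k=0}^{N-1}(1+R^k)\le R^{N(N+1)/2}\le R^{N^2}.
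$$
The value of $(z\frac d{dz})^kF_N$ at $z=1$ is $\sum_jV_j(R^k)^j$. It is zero for
$0\le k<N$ and non-zero for $k=N$, which gives the order of vanishing. On $[0,1]$ we have
$|F_N^{(N)}|\le\sum_j|V_j|R^{jN}\le R^{2N^2}$, and the last claim follows from
Taylor's formula. \qed

\medskip

{\em Proof of Theorem~\ref{th-order}.} For $0\le j\le N$ let
$$
m_j=spR^j,\qquad y_j=V_j\,(\lam^p\alpha)^{R^j}.
$$
Since $\lam\sigma=2^{-(s-1)}$, we have $\lam^p\alpha\in2^{-(s-1)p}\Z$. Hence
$$
y_j\in2^{-(s-1)pR^j}\Z\subset2^{-(m_j-1)}\Z .
$$
Moreover, $|y_j|\le R^{N^2}\lam^p\alpha<1$ by Lemma~\ref{lem-F} and the hypothesis.
Lemma~\ref{lem-digit} provides words $u_j,v_j\in D^{m_j}$ with
$$
f_{u_j}(0)-f_{v_j}(0)=\lam^{m_j-1}y_j .
$$
For $1\le j\le N$ let $w_j$ be the word consisting of $R^j-R^{j-1}$ letters $*$, and put
$$
u=u_N\,w_N\,u_{N-1}\,w_{N-1}\cdots u_1\,w_1\,u_0,\qquad
v=v_N\,w_N\,v_{N-1}\,w_{N-1}\cdots v_1\,w_1\,v_0 .
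$$
Since $s=R-1$, both words have length
$p(R^{N+1}-1)+R^N-1\le2pR^{N+1}$.

The letters $*$ occupy the same positions in $u$ and in $v$. Therefore
$\rho_u=\rho_v$, and these letters contribute nothing to $f_u(0)-f_v(0)$.
The prefix of $u$ preceding $u_j$ and the prefix of $v$ preceding $v_j$ both have ratio
$$
\lam^{m_{j+1}+\cdots+m_N}\,t^{R^N-R^j}=\lam^{p(R^{N+1}-R^{j+1})}\,t^{R^N-R^j}.
$$
It follows that
$$
f_u(0)-f_v(0)=\sum_{j=0}^N
\lam^{p(R^{N+1}-R^{j+1})+m_j-1+pR^j}\;V_j\,\alpha^{R^j}\,t^{R^N-R^j}.
$$
Since $m_j+pR^j=pR^{j+1}$, the exponent of $\lam$ equals $pR^{N+1}-1$ for every $j$.
This proves (\ref{eq-order}). The right-hand side of (\ref{eq-order}) is not
identically zero, so $u\ne v$. \qed

\medskip

{\em Proof of Theorem~\ref{th-main}(ii).} Prefixing the same letter to two words
shows that $\Delta_n(t)$ is non-increasing in $n$. Thus, by Lemma~\ref{lem-F} and
the inequality $R^N\ge N$, under the hypotheses of Theorem~\ref{th-order} we have
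\begin{equation}\label{eq-small}
\Delta_n(t)\le R^{2N^2}(t-\alpha)^N\quad
\mbox{whenever}\ \ \alpha\le t<1\ \mbox{ and }\ n\ge2pR^{N+1}.
\end{equation}

Fix an integer $\omega\ge2$ with $1/\omega\le\eps$. Take a large integer $p_1\ge2$ and let
$$
p_{k+1}=\omega p_k^2 .
$$
By an {\em interval of level $k$} we mean an interval
$[\alpha,\alpha+\sigma^{p_k^2}]$ with $\alpha\in\sigma^{p_k}\Z$. Intervals of the
same level are disjoint. If $p_1$ is large enough, then $I$ contains an interval
$K_1$ of level one. Let $K_{k+1}$ be the union of all intervals of level $k+1$
contained in $K_k$, and let $K=\bigcap_kK_k$. We will prove two claims:
\begin{equation}\label{eq-c1}
\dim_PK\ge1-1/\omega,
\end{equation}
\begin{equation}\label{eq-c2}
\Delta_n(t)\le n^{-cn}\ \ \mbox{for all $t\in K$ and all large $n$, where}\ \
c=\frac{\log2}{16\,\omega R^2\log R}\,.
\end{equation}
Removing the countably many algebraic numbers from $K$ does not affect
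(\ref{eq-c1}), and for the remaining $t$ we have $\Delta_n(t)>0$ by
Lemma~\ref{lem-free}. So the two claims imply the theorem.

\medskip

{\em Proof of} (\ref{eq-c1}). Let $\eta_k=\sigma^{p_{k+1}}$. An interval of level $k$
has length $\eta_k^{1/\omega}$, so it contains at least
$$
\eta_k^{-(1-1/\omega)}-2\ \ge\ \tfrac12\,\eta_k^{-(1-1/\omega)}
$$
intervals of level $k+1$. In particular, every interval used in the construction
meets $K$. An open set $U$ which meets $K$ contains a component of $K_k$ for every
large $k$. A set of diameter $\eta_k$ meets at most three intervals of level $k+1$.
Hence the upper box dimension of $K\cap U$ is at least $1-1/\omega$.

If $K$ is covered by countably many closed sets, then by Baire's Theorem one of them
contains such a set $K\cap U$. Now (\ref{eq-c1}) follows from the description of
packing dimension as the modified upper box dimension \cite[Ch.~3]{falc}. \qed

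\medskip

{\em Proof of} (\ref{eq-c2}). Let $t\in K$ and let $n$ be large. Choose $k$ such that
$$
2R^2p_k\le n<2R^2p_{k+1},
$$
and write $p=p_k$. Let $N\ge1$ be the largest integer with $2pR^{N+1}\le n$.
Then $R^{N-1}<\omega p$, so $N=O(\log p)$. For large $n$ it follows that
$$
R^{N^2}\le\lam^{-p}\qquad\mbox{and}\qquad R^{2N^2}\le2^{Np^2/2}.
$$
There exists $\alpha\in\sigma^p\Z\cap(0,1)$ with $0\le t-\alpha\le\sigma^{p^2}\le2^{-p^2}$,
so (\ref{eq-small}) yields
\begin{equation}\label{eq-Np}
\Delta_n(t)\le2^{-Np^2/2}.
\end{equation}

If $n\le p^{3/2}$, then $Np^2\ge n^{4/3}\ge n\log n$ for large $n$.
If $n>p^{3/2}$, then the maximality of $N$ gives $R^{N+2}>n/(2p)>n^{1/3}/2$, whence
$N\ge\log n/(4\log R)$ for large $n$. We also have $p^2>n/(2\omega R^2)$ by the
choice of $k$. In both cases,
$$
Np^2\ge\frac{n\log n}{8\,\omega R^2\log R}\,,
$$
and (\ref{eq-c2}) follows from (\ref{eq-Np}). \qed

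\medskip

\noindent{\bf Example.} For the first system in (\ref{eq-ex}) we can take $s=3$ and
$\sigma=3/8$. Let $p_1=2$, $p_{k+1}=2p_k^2$, and $\alpha_0=0$. Let $\alpha_k$ be the
smallest integer multiple of $(3/8)^{p_k}$ which is strictly greater than
$\alpha_{k-1}$. The limit $t=\lim\alpha_k$ lies in $(0,1)$ and satisfies
$$
0<t-\alpha_k\le2\,(3/8)^{p_{k+1}}\le(3/8)^{p_k^2},\qquad k\ge1 .
$$
The denominator of $\alpha_k$ divides $8^{p_k}$, so $t$ is a Liouville number.
The proof of (\ref{eq-c2}) applies to $t$, hence $t\in\Ek$.

\medskip

\noindent{\bf Remarks.} 1. A simple overlap at $\alpha_k$ takes care of the lengths
$n$ which are much smaller than $\log(1/|t-\alpha_k|)$. The next overlap, at
$\alpha_{k+1}$, becomes available only when $n$ is a large multiple of this number.
The overlaps of high order at $\alpha_k$ fill the gap between these two ranges.

2. For the system $\{tx-1,\ tx+1\}$, a difference $f_u(0)-f_v(0)$ equals $2t^j$
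times a polynomial with coefficients $0,\pm1$ and constant term $\pm1$.
By Jensen's Formula, the number of zeros of such a polynomial in a given compact
subset of the unit disc is bounded independently of the degree. So there is no
analog of Theorem~\ref{th-order} for Bernoulli convolutions, and our method does
not apply to them.

\section{Lower bounds in transcendence degree one}

Here we prove Proposition~\ref{prop-low} and Theorem~\ref{th-par}(i). We use
Gelfond's criterion \cite{gel}, in the form with separate bounds for the degree and
the height, see \cite{brown}. The {\em height} of a polynomial is the largest
modulus of its coefficients.

\begin{lemma}[Gelfond's criterion]\label{lem-gel}
There is an absolute constant $C_0$ with the following property. Let $(d_n)$ and
$(h_n)$ be non-decreasing sequences with $1\le d_n\le h_n$, $h_n\to\infty$,
$d_{n+1}\le2d_n$ and $h_{n+1}\le2h_n$. Let $P_n\in\Z[X]$ be non-zero polynomials of
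degree at most $d_n$ and height at most $e^{h_n}$. If $t$ is transcendental, then
$|P_n(t)|\ge e^{-C_0d_nh_n}$ for infinitely many $n$.
\end{lemma}

{\em Proof of Proposition~\ref{prop-low}.} The coefficients of $\Phi$ lie in a field
$F\subset\R$ of finite degree $m$ over $\Q(t)$, for some transcendental $t$.
Fix a basis of $F$ over $\Q(t)$, and let $M(x)$ be the matrix of multiplication by
$x\in F$. Then $M$ is a ring homomorphism into the $m\times m$ matrices over
$\Q(t)\subset\R$, the number $x$ is an eigenvalue of $M(x)$, and $\det M(x)\ne0$ for
$x\ne0$. Choose a non-zero $q\in\Z[X]$ such that all the matrices $q(t)M(\rho_i)$ and
$q(t)M(\tau_i)$ have entries in $\Z[t]$.

Let $x_n=f_u(0)-f_v(0)\ne0$ realize the minimum $\Delta_n$. It is a signed sum of $2n$
terms, each of which is a product of one translation and at most $n-1$ ratios.
Hence the entries of $q(t)^nM(x_n)$ are integer polynomials in $t$ of degree $O(n)$
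and height $e^{O(n)}$. The same is true of
$$
P_n(t):=\det\big(q(t)^nM(x_n)\big)\ne0 .
$$
One eigenvalue of $q(t)^nM(x_n)$ is $q(t)^nx_n$, and the others have modulus at most
$e^{O(n)}$. Thus
\begin{equation}\label{eq-norm}
|P_n(t)|\le e^{O(n)}\Delta_n .
\end{equation}
Lemma~\ref{lem-gel}, with $d_n$ and $h_n$ equal to a large multiple of $n$, gives (i).

Suppose now that the ratios generate a number field $F_0$. A basis of $F_0$ over
$\Q$ is also a basis of $F_0(t)$ over $\Q(t)$. Multiplying it by a basis of $F$ over
$F_0(t)$, we get a basis of $F$ over $\Q(t)$ in which the matrices $M(\rho_i)$ have
rational entries. Let $q_0\in\Z$ be a common denominator of these entries, and use
$q_0^n\,q(t)$ in place of $q(t)^n$ above. The resulting polynomials $P_n$ have
{\em bounded} degree and height $e^{O(n)}$, and (\ref{eq-norm}) still holds.
Lemma~\ref{lem-gel}, with $d_n$ constant, gives (ii). \qed

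\medskip

{\em Proof of Theorem~\ref{th-par}(i).} If $X$ realizes the minimum $\delta_n(t)$,
then some entry of $X-I$ is a non-zero integer polynomial in $t$, of degree at most $n$
and height at most $2^n+1$. Apply Lemma~\ref{lem-gel} with $d_n=n$ and $h_n=2n$. \qed

\section{The case of two parabolic matrices}

It remains to prove Theorem~\ref{th-par}(ii). In this section a {\em word} is a
string of letters $S^{\pm1},T^{\pm1}$, not necessarily reduced. We write $L(W)$ for
the length of $W$ plus one, and $a_W,b_W,c_W,d_W\in\Z[t]$ for the entries of the
corresponding matrix, so that $c_W$ is the lower left entry.

We use the iteration of Shimizu \cite{shim} and J{\o}rgensen \cite{jorg}:
\begin{equation}\label{eq-J}
J(W):=WSW^{-1}=
\begin{pmatrix}1-a_Wc_W&a_W^2\\-c_W^2&1+a_Wc_W\end{pmatrix},
\qquad L(J(W))=2L(W).
\end{equation}
By itself it only preserves the ratio of $\log|c_W|$ to $L(W)$. The gain comes from
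combining it with a small change of the parameter. Let $\kappa=1/40$.

\begin{defi}
A triple $(U,W,\alpha)$, where $U,W$ are words and $\alpha\in(0,1)$, is {\em admissible}
if $\alpha$ is a simple zero of $c_W$ and
$$
0<|c_U(\alpha)|<e^{-\kappa L(U)L(W)}.
$$
\end{defi}

For instance, $(T,\ TS^{-3}T,\ 2/3)$ is admissible. Indeed, $c_T=t$ and
$c_{TS^{-3}T}=t(2-3t)$, and $2/3<e^{-12\kappa}$.

\begin{lemma}\label{lem-step}
Let $(U,W,\alpha)$ be admissible, and let $W^{(m)}=W\,J^m(U)$. For all large $m$ there
exists $\alpha^{(m)}\ne\alpha$ such that $(W,W^{(m)},\alpha^{(m)})$ is admissible.
Moreover, $\alpha^{(m)}\to\alpha$ as $m\to\infty$.
\end{lemma}

{\em Proof.} Take a closed disc in the complex plane, centered at $\alpha$, on which
$0<|c_U|\le\theta<1$ and on which $c_W$ has no other zeros. Let $(a_m,c_m)$ be the
first column of $J^m(U)$. By (\ref{eq-J}),
$$
c_m=-c_U^{2^m}\quad(m\ge1),\qquad a_{m+1}=1-a_mc_m .
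$$
On the disc we have $|a_{m+1}|\le1+\theta|a_m|$. So the $a_m$ are uniformly bounded,
and hence $a_m\to1$ uniformly. It follows that
$$
c_{W^{(m)}}=c_W\,a_m+d_W\,c_m\to c_W
$$
uniformly on the disc. By Hurwitz's Theorem, for large $m$ the polynomial
$c_{W^{(m)}}$ has exactly one zero $\alpha^{(m)}$ in the disc, this zero is simple, and
$\alpha^{(m)}\to\alpha$. It is real, because the polynomial has real coefficients.
At this zero,
$$
c_W(\alpha^{(m)})=\frac{d_W(\alpha^{(m)})}{a_m(\alpha^{(m)})}\;c_U(\alpha^{(m)})^{2^m}.
$$
We have $d_W(\alpha)\ne0$, since $\det W=1$ and $c_W(\alpha)=0$. Thus
$c_W(\alpha^{(m)})\ne0$ for large $m$, and in particular $\alpha^{(m)}\ne\alpha$.
Finally, $L(W^{(m)})=2^mL(U)+L(W)-1$, so
$$
\lim_{m\to\infty}\frac{\log|c_W(\alpha^{(m)})|}{L(W^{(m)})}
=\frac{\log|c_U(\alpha)|}{L(U)}<-\kappa L(W).
$$
This gives the required inequality for large $m$. \qed

\medskip

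{\em Proof of Theorem~\ref{th-par}(ii).} Starting from the admissible triple above
and applying Lemma~\ref{lem-step} repeatedly, we obtain admissible triples
$(W_k,W_{k+1},\alpha_k)$, $k\ge0$. The numbers $L_k:=L(W_k)$ are strictly increasing.
Along the way we choose nested compact intervals $I_k\subset(0,1)$, with $\alpha_k$ in
the interior of $I_k$, such that
\begin{equation}\label{eq-nest}
0<|c_{W_k}(t)|<e^{-\kappa L_kL_{k+1}}\quad\mbox{for all}\ t\in I_k .
\end{equation}
At each step the lemma offers infinitely many distinct choices of $\alpha_{k+1}$ in
the interior of $I_k$, so we can continue in two ways, with disjoint intervals
$I_{k+1}$. This yields uncountably many points $t\in\bigcap_kI_k$, and all but countably
many of them are transcendental. Fix one of these, together with its sequence $(W_k)$.

Given a large $n$, choose $k$, and then $j\ge3$, such that
$$
8L_k\le n<8L_{k+1},\qquad 2^jL_k\le n<2^{j+1}L_k .
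$$
Let $(a_i,c_i)$ now denote the first column of $J^i(W_k)$, evaluated at $t$. Since
$0<t<1$, we have $|a_0|\le2^{L_k}$. So (\ref{eq-nest}) gives $|a_0c_0|\le1$ and
$|c_0|\le\frac12$ when $k$ is large. By (\ref{eq-J}) and induction,
$$
|c_i|=|c_0|^{2^i},\qquad |a_i|\le2\quad(i\ge1).
$$
Also $|a_{j-1}^2-1|\le3|a_{j-2}c_{j-2}|\le6|c_{j-2}|$. Applying (\ref{eq-J}) to
$J^{j-1}(W_k)$, we find that
$$
\|J^j(W_k)-S\|\le6\,|c_0|^{2^{j-2}}.
$$

The word $X=S^{-1}J^j(W_k)$ has length $2^jL_k\le n$. Its lower left entry is
$c_j\ne0$, so $X\ne I$. Since $2^{j-2}L_k>n/8$ and $L_{k+1}>n/8$, we conclude that
$$
\delta_n(t)\le\|X-I\|\le12\,e^{-\kappa2^{j-2}L_kL_{k+1}}\le12\,e^{-\kappa n^2/64}.
$$
This proves the theorem, with any $c<\kappa/64$. \qed

\end{document}
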